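\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\Hol{\mathscr{H}}
\def\Att{\mathscr{L}}
\def\Pol{\mathscr{P}}
\def\M{\mathscr{M}}
\def\Sp{\mathrm{Sp}}
\def\ad{\mathrm{ad}}
\def\loc{\mathrm{loc}}
\def\sech{\mathrm{sech}}
\def\one{\mathbf{1}}
\def\epsilon{\varepsilon}

\begin{document}

\title{Differential Galois obstructions and transverse homoclinic orbits
in complex Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a Hamiltonian system which is nonintegrable by the
Morales-Ramis-Sim\'o criterion is chaotic in its complex phase space.
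Let $G_k$ be the differential Galois group of the $k$th-order normal variational
equation along an integral curve of a system with $n$ degrees of freedom.
We prove that if $\dim G_k/k^{2n-3}$ is unbounded, then either the holonomy of the
curve is mapped isomorphically onto a discrete monodromy group, or rescaled
Poincar\'e maps approximate every symplectic automorphism of $\Cset^{2n-2}$.
In the second case every neighborhood of the curve contains horseshoes and
transverse homoclinic orbits.
For $n=2$ the hypothesis means that the dimension increases by at least three at some
order $k\ge2$. Neither the number three nor the discrete alternative can be improved away.
There is no exception for a homoclinic orbit to a saddle in four dimensions which lies on
an invariant symplectic surface and has an irrational ratio of eigenvalues:
noncommutativity of any $G_k$ implies horseshoes on an open dense set of nearby energy
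levels. We apply this to steady states of coupled Ginzburg-Landau equations.
\end{abstract}

\section{Introduction}

There are two standard ways to prove that a Hamiltonian system is nonintegrable.
The analytic way finds a transverse homoclinic orbit, and with it a horseshoe.
The algebraic way, due to Ziglin \cite{Z82}, Morales-Ruiz and Ramis \cite{M99,MR01},
and Morales-Ruiz, Ramis and Sim\'o \cite{MRS07}, shows that the differential Galois group
of some variational equation has a noncommutative identity component.
The algebraic method is usually much easier to apply, but it exhibits no chaotic orbit.
It is natural to ask whether such an obstruction forces transverse homoclinic orbits
somewhere in the complex phase space; see the open problems in \cite{MRS07}.

Positive answers are known when the Galois group can be compared with a Melnikov function.
Morales-Ruiz and Peris \cite{MP99} and Yagasaki \cite{Y03} treated homoclinic orbits to
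saddle-centers in two degrees of freedom. Related comparisons were made for heteroclinic
orbits \cite{YY19} and for periodic forcing \cite{Y22}.
For saddles, Bl\'azquez-Sanz and Yagasaki \cite{BY12} showed that a bifurcation of
homoclinic orbits makes the Galois group triangularizable.
The saddle case also shows why complex time is needed.
The real dynamics near a single generic saddle loop is not chaotic \cite{TS89},
although the Galois group is typically noncommutative.

Here we treat an arbitrary integral curve in any dimension.
Let $H$ be a holomorphic function on a complex symplectic manifold of dimension $2n\ge4$,
and put $N=2n-2$.
Let $\Gamma$ be a connected Riemann surface swept out by a nonconstant solution in complex
time. At a base point of $\Gamma$ take a transversal inside the energy level, with Darboux
coordinates $z\in\Cset^N$.
Following the nearby solutions along a loop $\gamma$ in $\Gamma$, we obtain a symplectic
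\emph{Poincar\'e map} $g_\gamma$ which fixes $z=0$.
The germs of these maps form the \emph{holonomy group} $\Hol$.
Their linear parts form the monodromy group $\Lambda\subset\Sp(N,\Cset)$ of the
\emph{normal variational equation (NVE)}.
The Zariski closure $G_k$ of their $k$-jets is the differential Galois group of the
$k$th-order NVE (see Section~3).

\begin{defn}\label{def:u}
The system is \emph{universal near $\Gamma$} if the following holds.
For every neighborhood $U$ of $\Gamma$, holomorphic symplectic automorphism $f$ of
$\Cset^N$, closed ball $B$ and $\epsilon>0$, there are a loop $\gamma$ and a map
$\chi(\zeta)=z_0+\rho\zeta$, $\rho>0$, such that the solutions starting in $\chi(B)$
follow $\gamma$ inside $U$ and
\[
|\chi^{-1}\circ g_\gamma\circ\chi-f|<\epsilon\quad\mbox{on $B$}.
\]
\end{defn}

Take for $f$ a product of $n-1$ area-preserving H\'enon maps with hyperbolic horseshoes
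\cite{DN79}. Horseshoes persist under small perturbations.
Hence, \emph{if the system is universal near $\Gamma$, then every neighborhood of $\Gamma$
contains a horseshoe, and a hyperbolic periodic orbit (of complex period) with a
transverse homoclinic orbit.}
We consider the following condition.
\begin{enumerate}
\item[\bf(G)] The sequence $\dim G_k/k^{N-1}$ is unbounded.
\end{enumerate}
The group of all symplectic $k$-jets has dimension of order $k^N$.

\begin{thm}\label{thm:main}
Suppose that condition~(G) holds. Then at least one of the following is true.
\begin{enumerate}
\item[(a)] The system is universal near $\Gamma$.
\item[(b)] The map $\Hol\to\Lambda$ is injective and $\Lambda$ is discrete.
\end{enumerate}
If the identity component of $G_1$ is solvable, then (a) holds.
\end{thm}

Condition~(G) can be verified at a finite order.

\begin{prop}\label{prop:test}
(i) If $G_1=\Sp(N,\Cset)$ and $\dim G_k>\dim G_1$ for some $k$, then (G) holds.

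(ii) For $n=2$, condition~(G) holds if and only if
$\dim G_k\ge\dim G_{k-1}+3$ for some $k\ge2$.
\end{prop}

In Section~6 we give a system with noncommutative Galois groups, in which the dimension
increases by at most two at each order and there is no hyperbolic periodic orbit at all.
We also give a system satisfying (G) and (b) with no horseshoe near $\Gamma$.
Thus the unrestricted question has a negative answer, and both restrictions in
Theorem~\ref{thm:main} are needed.

They disappear in the setting of \cite{BY12}.
Let $n=2$, let $H$ be real analytic, and assume the following.
\begin{enumerate}
\item[\bf(A1)] The origin is an equilibrium with $H(0)=0$ and eigenvalues
$\pm\lambda,\pm\mu$, where $\lambda,\mu>0$ and $\kappa=\mu/\lambda$ is irrational.
\item[\bf(A2)] The origin and a homoclinic orbit lie on a two-dimensional analytic invariant
symplectic manifold $\M$, on which the eigenvalues are $\pm\lambda$.
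\end{enumerate}
Let $\Gamma_\loc$ be the complex curve formed by a thin strip around the homoclinic orbit
and the two local separatrices in $\M$, punctured at the origin.
For small $h\neq0$, let $\Gamma_h$ be the level $H=h$ in a thin complex neighborhood of the
homoclinic loop in $\M$.

\begin{thm}\label{thm:hom}
Under assumptions (A1) and (A2), suppose that the Galois group $G_k$ of $\Gamma_\loc$ is
noncommutative for some $k\ge1$.
Then the system is universal near $\Gamma_h$ for all but countably many small real $h$.
In particular, horseshoes and transverse homoclinic orbits exist near the loop for an open
dense set of small real energies.
\end{thm}

No Melnikov, twist or genericity condition is imposed here, and the obstruction may be of
any order. The theorem covers the noncommutative triangular groups which arise at the
bifurcations of \cite{BY12}.

Our method is to find flows in the closure of the holonomy.
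This idea comes from the theory of holomorphic foliations; see Nakai \cite{N94},
Belliart \cite{B01} and Loray and Rebelo \cite{LR03}, and \cite{RR17} for recurrence in
groups of germs. In several variables such flows are usually produced with the help of a
contraction, which a symplectic group cannot contain.
We use instead cocompact subgroups of jet groups and a count of dimensions.
The notion of universal dynamics is due to Turaev \cite{T03}.
Casale and Weil \cite{CW18} used the dimension of $G_k$ as a test of irreducibility.

All horseshoes in this paper live in the complex phase space.
We do not treat obstructions caused only by Stokes matrices, and we do not decide every
case of alternative~(b).

The paper is organized as follows.
Section~2 gives an analytic condition for universality.
Section~3 contains the algebraic facts and the proof of Proposition~\ref{prop:test}.
Theorems~\ref{thm:main} and \ref{thm:hom} are proved in Sections~4 and 5,
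and Section~6 contains the examples.

\section{Analyses of Poincar\'e maps}

\subsection{Jets and attainable maps}

Let $\Pol_j$ be the space of homogeneous polynomials of degree $j$ on $\Cset^N$.
We write $X_P$ for the Hamiltonian vector field of $P$ and $\phi_P^t$ for its flow in real
time, on its maximal domain.
The \emph{leading term} of a nonzero series is its homogeneous part of lowest degree.

Let $D_k$ be the algebraic group of $k$-jets of symplectic germs fixing $0$, and let $U_k$
be the unipotent subgroup of jets with trivial linear part.
The Lie algebra of $D_k$ is
\[
\mathfrak d_k=\Pol_2\oplus\cdots\oplus\Pol_{k+1}
\]
with the truncated Poisson bracket.
We denote by $[g]\in D_k$ the jet of $g$, and by $\Hol_k$ the image of $\Hol$ in $D_k$.
For $r>0$ put $g^r(z)=r^{-1}g(rz)$.

\begin{defn}
A holomorphic map $f:\Omega\to\Cset^N$ on an open set is \emph{attainable} if, for every
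compact $K\subset\Omega$ and $\epsilon>0$, there are a finite set $S$ of loops and $R>0$
with the following property.
For every sufficiently small $r$ there are $s_1,\ldots,s_l\in S$ such that the maps
$g^r_{s_i}\circ\cdots\circ g^r_{s_1}$, $i\le l$, send $K$ into the ball of radius $R$, and
the last of them differs from $f$ by less than $\epsilon$ on $K$.
\end{defn}

The corresponding solutions stay within distance $O(r)$ of the loops in $S$, however large
$l$ is. Compositions and locally uniform limits of attainable maps are attainable.
Let $\Att$ be the set of polynomials $P$ with $P(0)=0$ such that $\phi_P^t$ is attainable
for all $t\in\Rset$. Since
\[
\phi^t_{P+P'}=\lim_{l\to\infty}\bigl(\phi_P^{t/l}\circ\phi_{P'}^{t/l}\bigr)^l,
\]
the set $\Att$ is a real vector space.
The next lemma is our source of elements of $\Att$.

\begin{lem}\label{lem:key}
Let $L$ be a closed subgroup of $D_k$ such that $L=(\Hol_k\cap L)\,C$ for a compact set
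$C\subset L$. If an element $Y$ of the real Lie algebra of $L$ has a leading term $P$ of
degree at least three, then $P\in\Att$.
\end{lem}

\begin{proof}
Let $\deg P=j+1$ and $e=\exp Y\in L$, so that $e(z)=z+X_P(z)+O(|z|^{j+1})$.
As $Y$ can be replaced by $-Y$, it suffices to attain $\phi_P^t$ for $t>0$.

Enlarge $C$ so that it contains the identity and $L=(\Hol_k\cap L)\,\mathrm{int}\,C$.
For each $b\in C$ there is a loop $s$ with $[g_s]\,b\,e^{-1}\in\mathrm{int}\,C$, and the same
loop works for all nearby $b\in C$. Hence a finite set $S$ of loops suffices.
Starting from $b_0=\mathrm{id}$, choose $s_i\in S$ successively so that
\[
b_i=[g_{s_i}]\,b_{i-1}\,e^{-1}\in C .
\]
Let $\tilde b_i$ be the polynomial map of degree at most $k$ with jet $b_i$, and put
$f_i=\tilde b_i^{-1}\circ g_{s_i}\circ\tilde b_{i-1}$.
By compactness of $C$ and finiteness of $S$, the maps $f_i$ are defined and uniformly bounded
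on a fixed ball. All of them have the $k$-jet $e$. Therefore
\[
f_i^r(z)=z+r^{j-1}X_P(z)+O(r^j)
\]
on bounded sets, uniformly in $i$.

This is Euler's scheme for $X_P$ with step $r^{j-1}$.
Let $l=\lfloor t\,r^{1-j}\rfloor$ and let $K$ be a compact subset of the domain of $\phi_P^t$.
As $r\to0$, the map $f_l^r\circ\cdots\circ f_1^r$ converges to $\phi_P^t$ uniformly on $K$,
and its partial products stay bounded. Moreover,
\[
g^r_{s_i}\circ\cdots\circ g^r_{s_1}=\tilde b_i^r\circ f_i^r\circ\cdots\circ f_1^r,\qquad
\tilde b_i^r=B_i+O(r),
\]
where $B_i$ is the linear part of $b_i$.

It remains to cancel $B_l$.
The matrices $B_i$ belong to $\Lambda$, because $e$ has trivial linear part, and they lie in
a compact set. For any $\eta>0$ there is thus a finite set of loops whose monodromy matrices
are $\eta$-dense in $\{B_i^{-1}\}$.
We add these loops to $S$ and append to our word the one which approximates $B_l^{-1}$.
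\end{proof}

\subsection{An analytic condition for universality}

\begin{lem}\label{lem:pde}
Let $\mathscr D\neq0$ be a linear differential operator of order $l$ on $\Cset^N$ with
polynomial coefficients. The polynomials of degree at most $k$ annihilated by $\mathscr D$
form a space of dimension at most $l\binom{k+N-1}{N-1}$.
\end{lem}

\begin{proof}
Choose affine coordinates such that the coefficient of $\partial_1^l$ does not vanish at the
origin. Then the equation determines all Taylor coefficients of a solution from those of the
monomials $z^\alpha$ with $\alpha_1<l$.
\end{proof}

Let $\Att_k$ be the subspace of polynomials of degree at most $k+1$ in $\Att$.

\begin{thm}\label{thm:an}
If $\dim_\Rset\Att_k/k^{N-1}$ is unbounded, then the system is universal near $\Gamma$.
\end{thm}

\begin{proof}
We first claim that for each $l\ge1$ there is a point $p\in\Cset^N$ at which the real linear map
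\begin{equation}\label{eqn:jet}
\Att\ni P\longmapsto\bigl(\partial^\alpha P(p)\bigr)_{1\le|\alpha|\le l}
\end{equation}
is onto.
Suppose not. The real and imaginary parts of these vectors then fail to have full rank over
the field of rational functions of $\mathrm{Re}\,p$ and $\mathrm{Im}\,p$.
So there are polynomials $c_\alpha(p,\bar p)$, not all zero, with
\[
\mathrm{Re}\sum_\alpha c_\alpha(p,\bar p)\,\partial^\alpha P(p)=0
\qquad(P\in\Att,\ p\in\Cset^N).
\]
In this polynomial identity we may replace $\bar p$ by an independent variable $\bar q$.
This gives
\[
\sum_\alpha c_\alpha(p,\bar q)\,\partial^\alpha P(p)
+\sum_\alpha\overline{c_\alpha(q,\bar p)\,\partial^\alpha P(q)}=0 .
\]
Fix $q$ such that $\mathscr D=\sum c_\alpha(\cdot,\bar q)\partial^\alpha$ is nonzero.
Then $\mathscr D$ annihilates all $P\in\Att$ whose $l$-jet at $q$ vanishes.
These form a subspace of finite codimension, so Lemma~\ref{lem:pde} gives
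$\dim_\Rset\Att_k=O(k^{N-1})$. This contradiction proves the claim.

Now let $f$, $B$ and $\epsilon$ be as in Definition~\ref{def:u}.
The maps $(f(tz)-f(0))/t$ join $f-f(0)$ to its linear part through symplectic automorphisms.
Hence $f$ is the time-one map of a time-dependent entire Hamiltonian.
Freezing the time and truncating Taylor series, we approximate $f$ near $B$ by a composition
of maps $\phi^1_{K_i}$ with finitely many polynomials $K_i$ (cf.\ \cite{F96}).
Let $l$ bound their degrees. Take $p$ as in the claim, and fix a real linear right inverse
of \eqref{eqn:jet}.

For $\delta>0$, this right inverse gives $P_i\in\Att$ with the same derivatives of orders
$1,\ldots,l$ at $p$ as $\delta^2K_i((z-p)/\delta)$.
The degree of $P_i$ is bounded independently of $\delta$, and its coefficients are
$O(\delta^{2-l})$. Consequently, on bounded sets and up to additive constants,
\[
\delta^{-2}P_i(p+\delta\zeta)=K_i(\zeta)+O(\delta).
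\]
Thus, in the coordinate $\zeta=(z-p)/\delta$, the composition of the maps $\phi^1_{P_i}$ is
within $\epsilon/2$ of $f$ on $B$, if the first approximation is good enough and $\delta$ is
small. This composition is attainable.
We approximate it within $\epsilon\delta/2$ on $p+\delta B$, and take
$\chi(\zeta)=r(p+\delta\zeta)$ with $r$ so small that the solutions stay in $U$.
\end{proof}

\section{Differential Galois theory}

\subsection{Higher-order normal variational equations}

The flow transports $k$-jets of functions on the transversals to $\Gamma$ inside the energy
level. This defines a linear differential equation on $\Gamma$, the $k$th-order NVE
(cf.\ \cite{MRS07}). Its monodromy group is $\Hol_k$.
Over the field of meromorphic functions on $\Gamma$, its differential Galois group is the
Zariski closure $G_k$ of $\Hol_k$.
By Schlesinger's theorem the group does not change when regular singular points are added to
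$\Gamma$; see \cite{VS03}.
If the system is meromorphically integrable near $\Gamma$, then the identity component of
every $G_k$ is commutative \cite{MRS07}.

Let $\mathfrak g_k\subset\mathfrak d_k$ be the Lie algebra of $G_k$.
The maps $G_k\to G_{k-1}$ are onto, since they have closed and dense images.
Hence $\hat{\mathfrak g}=\varprojlim\mathfrak g_k$ is a Lie algebra of formal series which maps
onto each $\mathfrak g_k$.
Its leading terms span a graded Lie algebra $\mathfrak a=\bigoplus_{j\ge2}\mathfrak a_j$, with
$\mathfrak a_j\subset\Pol_j$ and
\begin{equation}\label{eqn:jump}
\dim\mathfrak a_{k+1}=\dim G_k-\dim G_{k-1}\qquad(G_0=\{1\}).
\end{equation}

\begin{lem}\label{lem:ad}
If the leading term of $Y\in\mathfrak d_k$ has degree $d$, then the kernel of $\ad\,Y$ in
$\mathfrak d_k$ has dimension at most $(d-1)\binom{k+N}{N-1}$.
\end{lem}

\begin{proof}
The leading term of an element of the kernel either Poisson commutes with that of $Y$ or has
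degree greater than $k+3-d$.
Terms of the first kind span a space of dimension at most $\binom{k+N}{N-1}$, by
Lemma~\ref{lem:pde}.
For the second kind there are $d-2$ possible degrees, each contributing at most
$\dim\Pol_{k+1}=\binom{k+N}{N-1}$.
\end{proof}

\begin{lem}\label{lem:solv}
Under condition~(G), the linear parts of a solvable normal subgroup of $\Hol$ form a finite
group.
\end{lem}

\begin{proof}
Otherwise the construction of $\mathfrak a$, applied to this subgroup, gives a nonzero
solvable graded ideal of $\mathfrak a$.
The last nonzero term of its derived series is a commutative ideal.
For a nonzero $Y$ in this ideal, the second-order operator $P\mapsto\{Y,\{Y,P\}\}$
annihilates $\mathfrak a$.
By Lemma~\ref{lem:pde} and \eqref{eqn:jump}, $\dim G_k=O(k^{N-1})$, contrary to (G).
\end{proof}

\subsection{Finite tests for condition~(G)}

For $N=2$ we write $z=(u,v)$ with $\{u,v\}=1$, and put $I=uv$.
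The \emph{weight} of $u^av^b$ is $b-a$; it is the eigenvalue of $\ad\,I$.

\begin{lem}\label{lem:three}
Let $\mathfrak b$ be a Lie algebra of formal series in $(u,v)$ of order at least two, and let
$\mathfrak b_k$ be its image in $\mathfrak d_k$. Suppose that $\mathfrak b$ contains either
\begin{enumerate}
\item[(i)] three series with linearly independent leading terms of one degree $d\ge3$, or
\item[(ii)] three linearly independent series of one nonzero weight.
\end{enumerate}
Then $\dim\mathfrak b_k/k$ is unbounded.
\end{lem}

\begin{proof}
Order the monomials by degree and then by the exponent of $u$.
Let $E\subset\Zset^2$ be the set of exponents of the smallest monomials of nonzero elements of
$\mathfrak b$.
Then $\dim\mathfrak b_k$ is the number of points of $E$ of degree at most $k+1$.
Put $\one=(1,1)$. Since
\[
\{u^av^b,u^{a'}v^{b'}\}=(ab'-a'b)\,u^{a+a'-1}v^{b+b'-1},
\]
we have $e+e'-\one\in E$ whenever $e,e'\in E$ are not proportional.

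By hypothesis $E$ contains three points of a line which passes through neither $0$ nor $\one$.
For $e,e'$ on this line, $e'-\one$ is proportional to $e$ exactly when $e'=\one+\theta e$,
where $\theta=(d-2)/d$ in case~(i) and $\theta=1$ in case~(ii).
This is an increasing map of the line, so it has no cycle of length three.
Hence two of the three points, $e_1$ and $e_2$, are not related by it in either order.
Put $f_i=e_i-\one$. Each of the pairs $(e_1,e_2)$, $(f_1,f_2)$, $(e_1,f_2)$, $(e_2,f_1)$ is
linearly independent.

We may add $f_i$ to any point of $E$ outside the ray through $e_i$.
At least one of the two moves is always allowed, so $E$ is infinite.
Moreover, $E$ contains arbitrarily large points whose directions are bounded away from both
rays. Indeed, if a large $e\in E$ has direction very close to that of $e_1$, add $f_2$ to it
$\lfloor c|e|\rfloor$ times, with a small constant $c>0$.
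The direction stays away from that of $e_2$, and it turns away from that of $e_1$ by a
definite angle. The other case is symmetric.

For such a point $e$, all the points $e+if_1+jf_2$ with $0\le i,j\le c'|e|$ lie in $E$, where
$c'>0$ is independent of $e$.
Thus $\dim\mathfrak b_k\ge c''k^2$ for some $c''>0$ and infinitely many $k$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:test}}

(i) Here $\mathfrak a_2=\Pol_2$, and each $\Pol_j$ is an irreducible $\Pol_2$-module.
By \eqref{eqn:jump} we have $\mathfrak a_d=\Pol_d$ for some $d\ge3$.
The brackets of $\Pol_j$ with $\Pol_d$ span a nonzero submodule of $\Pol_{j+d-2}$.
Hence $\mathfrak a_j=\Pol_j$ for all $j\ge2$ with $j\equiv2\pmod{d-2}$, and $\dim G_k$ grows
like $k^N$.

(ii) Sufficiency follows from \eqref{eqn:jump} and Lemma~\ref{lem:three}(i) with
$\mathfrak b=\hat{\mathfrak g}$.
If the dimension increases by at most two at each order $k\ge2$, then $\dim G_k\le2k+1$.
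\qed

\section{Proof of Theorem~\ref{thm:main}}

We use two facts about Lie groups \cite[Theorems~2.1 and 8.24]{R72}.
\begin{enumerate}
\item[\bf(L1)] (Malcev) A closed subgroup of a simply connected nilpotent Lie group is
cocompact if it lies in no proper connected closed subgroup.
\item[\bf(L2)] (Auslander) Let $U$ be a closed connected solvable normal subgroup of a Lie
group $D$, and let $L\subset D$ be a closed subgroup with solvable identity component.
Then the closure of the image of $L$ in $D/U$ has solvable identity component.
\end{enumerate}
In this section closures are taken in the ordinary topology.

\begin{lem}\label{lem:L}
Suppose that (G) holds and (b) does not.
Then there is an integer $d$ such that, for every large $k$, the group $D_k$ has a closed
subgroup $L$ with the following properties:
\begin{enumerate}
\item[(i)] $L=(\Hol_k\cap L)\,C$ for a compact set $C\subset L$;
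\item[(ii)] $\Hol_k$ normalizes $L$;
\item[(iii)] the Lie algebra of $L$ contains an element with a leading term of degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that the kernel $\mathscr N$ of $\Hol\to\Lambda$ contains some
$g\neq\mathrm{id}$.
Let $L$ be the smallest connected closed subgroup of $U_k$ containing the jets of
$\mathscr N$.
By (L1) the closure of this group of jets is cocompact in $L$, which gives (i) after enlarging
the compact set.
Property~(ii) holds because $\mathscr N$ is normal.
The Lie algebra of $L$ contains $\log[g]$, whose leading term is independent of $k$ for large
$k$. This gives (iii).

Suppose next that $\Hol\to\Lambda$ is injective. Then $\Lambda$ is not discrete, so the
identity component $\bar\Lambda^0$ of its closure is nontrivial.
The group $\Lambda\cap\bar\Lambda^0$ is dense in $\bar\Lambda^0$, hence infinite, and it is
normal in $\Lambda\cong\Hol$.
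By Lemma~\ref{lem:solv}, $\bar\Lambda^0$ is not solvable.
Let $L$ be the closure of $\Hol_k$. Then (i) and (ii) are clear.
By (L2), the identity component of $L$ is not contained in $U_k$.
Hence (iii) holds with $d=2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Suppose that (b) fails. Let $\mathfrak l$ be the real Lie algebra of the group $L$ in
Lemma~\ref{lem:L}, and let $Y\in\mathfrak l$ be the element in (iii).
The complex subspace $\mathfrak l+i\mathfrak l$ of $\mathfrak d_k$ is invariant under $\Hol_k$,
and therefore under its Zariski closure $G_k$.
So it contains $\{Y,\mathfrak g_k\}$. Lemma~\ref{lem:ad} gives
\[
\dim_\Rset\mathfrak l\ge\dim_\Cset(\mathfrak l+i\mathfrak l)
\ge\dim G_k-(d-1)\binom{k+N}{N-1}.
\]
The leading terms of elements of $\mathfrak l$ span a real space of the same dimension as
$\mathfrak l$.
By Lemma~\ref{lem:key}, those of degree at least three belong to $\Att_k$. Hence
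\[
\dim_\Rset\Att_k\ge\dim G_k-O(k^{N-1}).
\]
Condition~(G) and Theorem~\ref{thm:an} now give (a).

Finally, suppose that the identity component of $G_1$ is solvable.
If $\Hol\to\Lambda$ were injective, then $\Hol$ would have a solvable normal subgroup of
finite index. By Lemma~\ref{lem:solv} the group $\Hol$ would be finite, contrary to (G).
So (b) fails and (a) holds.
\qed

\section{Proof of Theorem~\ref{thm:hom}}

The groups $G_k$ of $\Gamma_\loc$ need not satisfy (G).
We show that the passage near the saddle supplies the missing growth on the levels $h\neq0$.

\subsection{Poincar\'e maps near the homoclinic loop}

\begin{lem}\label{lem:nf}
There is $\delta>0$ such that for each $k\ge1$ we have, in holomorphic symplectic coordinates,
$\M=\{u=v=0\}$ and
\[
H=F(xy,uv)+O\bigl(|(u,v)|^{k+2}\bigr),\qquad F(J,I)=\lambda J+\mu I+\cdots .
\]
The coordinates are defined for $|x|,|y|<2\delta$ and small $|xy|,|u|,|v|$.
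Passing from $k$ to $k+1$ changes them only by terms of order at least $k+1$ in $(u,v)$.
\end{lem}

\begin{proof}
In suitable symplectic coordinates on $\M$ we have $H|_\M=a(J)$ with $J=xy$ \cite{V77}.
By the Darboux-Weinstein theorem these extend to symplectic coordinates $(x,y,z)$ with
$\M=\{z=0\}$. Since $\M$ is invariant,
\[
H=a(J)+H_2(x,y;z)+O(|z|^3),
\]
with $H_2$ quadratic in $z$.

The solutions on $\M$ near the origin have the period $2\pi i/a'(J)$.
The monodromy matrix of the NVE over this period is holomorphic in $(x,y)$, and at the origin
it has the distinct eigenvalues $e^{\pm2\pi i\kappa}$.
So its eigenlines are holomorphic, and they are invariant under the linearized flow.
We move them to the coordinate axes by a constant symplectic matrix and the time-one map of a
Hamiltonian quadratic in $z$. Then $H_2=b(x,y)uv$. This step fixes $\delta$.

We remove the remaining terms order by order in $z$, beginning with the part of $b$ which is
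not a function of $J$.
A term in $x^ly^{l'}u^iv^j$ with $(l,i)\neq(l',j)$ is removed, up to higher order in $z$, by
the time-one map of a Hamiltonian obtained from it on dividing by
\[
(l-l')\,a'(J)+(i-j)\,b(J).
\]
In the first step $i=j$, so $b$ does not enter.
Since $\kappa$ is irrational, for fixed $i+j$ and small $|J|$ these divisors are bounded away
from zero uniformly in $l-l'$. Hence each step converges on a domain of the stated form.
\end{proof}

Letting $k\to\infty$, we regard $F$ and the maps below as formal series in $(u,v)$.
Their jets of any given order are the jets of actual Poincar\'e maps when $|h|$ is small.
Let $J(h,I)$ solve $F(J,I)=h$, and put $\kappa(h,I)=F_I/F_J$ at $J=J(h,I)$.
The Taylor series of $F$ is the Birkhoff normal form of $H$, so it is real.
Thus $\kappa(h,0)$ is real analytic and $\kappa(0,0)=\kappa$.
It follows that $\kappa(h,0)$ is irrational for all but countably many small real $h$.
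We call these values \emph{good}.

The homoclinic orbit leaves the saddle through a section $\Sigma^+=\{x=x_0\}$ and returns
through a section $\Sigma^-=\{y=y_0\}$, where $|x_0|=|y_0|=\delta$.
In each energy level $(u,v)$ are Darboux coordinates on both sections.
Let $\sigma_h:\Sigma^+\to\Sigma^-$ be the map along the outer part of the orbit.
It fixes $(0,0)$, and its Taylor coefficients are holomorphic at $h=0$.

Near the saddle $\dot x=F_Jx$, $\dot u=F_Iu$ and $\dot v=-F_Iv$.
Hence the circles $|x|=\delta$ and $|y|=\delta$ have the Poincar\'e maps $c_h$ and $c_h^{-1}$,
where
\[
c_h(u,v)=\bigl(e^{2\pi i\kappa(h,I)}u,\ e^{-2\pi i\kappa(h,I)}v\bigr).
\]
For $h\neq0$ the passage from $\Sigma^-$ to $\Sigma^+$ is
\[
d_h(u,v)=(E_hu,\ E_h^{-1}v),\qquad
E_h(I)=\Bigl(\frac{x_0y_0}{J(h,I)}\Bigr)^{\kappa(h,I)} .
\]
The holonomy group of $\Gamma_\loc$ is generated by $c_0$ and $\sigma_0^{-1}c_0\sigma_0$.
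That of $\Gamma_h$ contains $c_h$ and $d_h\sigma_h$.

\begin{lem}\label{lem:weight}
If some group $G_k$ of $\Gamma_\loc$ is noncommutative, then each of the series
$\Phi^\pm=I\circ\sigma_h^{\pm1}\in\Cset\{h\}[[u,v]]$ has a nonzero component of nonzero weight.
\end{lem}

\begin{proof}
Suppose that one of them has weight zero, that is, commutes with $I$.
Since $\{I,\Phi^-\}\circ\sigma_h=\{\Phi^+,I\}$, we have $\{I,\Phi^+\}=0$ in either case.
Now $c_0$ is the time-one map of a function of $I$, and $\sigma_0^{-1}c_0\sigma_0$ is the
time-one map of the same function of $\Phi^+|_{h=0}$.
So these maps commute, and every $G_k$ is commutative.
\end{proof}

\subsection{Galois groups on nearby levels}

Choose nonzero components $\Phi^+_j$ and $\Phi^-_{j'}$ of weights $j,j'\neq0$.
Substitute $(\sqrt h\,u,\sqrt h\,v)$ for $(u,v)$ and divide by the lowest power of $\sqrt h$
which occurs. As $h\to0$, the two series then converge coefficientwise to nonzero
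\emph{polynomials} $A$ and $B_0$ of weights $j$ and $j'$. Put
\[
w=1-\mu I,\qquad\beta=-j'\kappa,\qquad B=B_0\,w^\beta .
\]
Let $\mathfrak b$ be the Lie algebra generated by $A$ and $B$, and let $G_k(h)$ be the Galois
group of $\Gamma_h$.

\begin{lem}\label{lem:semi}
For each $k$ we have $\dim G_k(h)\ge\dim\mathfrak b_k$ for all sufficiently small good
$h\neq0$.
\end{lem}

\begin{proof}
The semisimple part of $[c_h]$ is its linear part.
For good $h$ it generates a Zariski dense subgroup of the diagonal torus.
Hence the Lie algebra of $G_k(h)$ contains $I$.
It also contains the conjugates
\[
I\circ d_h\sigma_h=\Phi^+,\qquad I\circ(d_h\sigma_h)^{-1}=\Phi^-\circ d_h^{-1}.
\]
Being invariant under $\ad\,I$, it contains their components $\Phi^+_j$ and
$E_h^{j'}\Phi^-_{j'}$.

Apply the automorphism $P(u,v)\mapsto h^{-1}P(\sqrt h\,u,\sqrt h\,v)$ of $\mathfrak d_k$.
Coefficientwise we have $J(h,hI)=\lambda^{-1}h\,(w+O(h))$ and
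$\kappa(h,hI)=\kappa(h,0)+O(h)$. Therefore
\[
\frac{E_h(hI)}{E_h(0)}=w^{-\kappa}+O(h\log|h|).
\]
So suitable constant multiples of the images of our two components converge to $A$ and $B$.
Finitely many iterated brackets of $A$ and $B$ form a basis of $\mathfrak b_k$.
The same brackets of the approximating elements are linearly independent for small $h$.
\end{proof}

\begin{lem}\label{lem:growth}
The sequence $\dim\mathfrak b_k/k$ is unbounded.
\end{lem}

\begin{proof}
Say that a nonzero series has \emph{type} $(a,b)$ if it equals $v^cf(I)$ with $c=aj+bj'$ and
$f=R(I)\,w^{b\beta}$ for a rational function $R$.
Thus $A$ has type $(1,0)$ and $B$ has type $(0,1)$.
For series $v^cf$ and $v^{c'}g$ of types $(a,b)$ and $(a',b')$,
\[
\{v^cf,\,v^{c'}g\}=v^{c+c'}fg\,\Bigl(c'\,\frac{f'}f-c\,\frac{g'}g\Bigr).
\]
The last factor is a rational function of $I$. Its residue at $I=1/\mu$ is congruent modulo
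$\Zset$ to
\[
(c'b-cb')\beta=j\,(a'b-ab')\,\beta .
\]
Since $\beta$ is irrational, the bracket is nonzero, and of type $(a+a',b+b')$, whenever
$a'b\neq ab'$. Hence $\mathfrak b$ contains series of every type $(a,b)$ with $a,b\ge1$.

Choose large $a,b$ with $aj+bj'\neq0$.
The types $(a+tj',\,b-tj)$, $t=0,1,2$, have the same nonzero weight.
Series of these types are linearly independent, because distinct powers of $w^\beta$ are
independent over $\Cset(I)$. Lemma~\ref{lem:three}(ii) applies.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hom}}

By Lemma~\ref{lem:growth}, we can fix $k$ with $\dim\mathfrak b_k>2k+1$.
By Lemma~\ref{lem:semi}, $\dim G_k(h)>2k+1$ for all small good $h\neq0$.
As $\dim G_1(h)\le3$, the dimension increases by at least three at some order $\ge2$.
So $\Gamma_h$ satisfies (G), by Proposition~\ref{prop:test}(ii).

The linear part of $c_h$ is diagonal with eigenvalues $e^{\pm2\pi i\kappa(h,0)}$.
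It has infinite order and bounded powers, so the monodromy group of $\Gamma_h$ is not discrete.
Theorem~\ref{thm:main} now shows that the system is universal near $\Gamma_h$.
Each horseshoe persists on nearby energy levels, which gives the last statement.
\qed

\section{Examples}

\subsection{Coupled Ginzburg-Landau equations}

We return to the example of \cite{BY12}, without its linear coupling term:
\begin{equation}\label{eqn:gl}
\ddot x_1=x_1-(x_1^2+\beta_1x_2^2)x_1,\qquad
\ddot x_2=sx_2-(\beta_1x_1^2+\beta_2x_2^2)x_2-\beta_4x_2^2 .
\end{equation}
Let $s>0$ and suppose that $a=\sqrt s$ is irrational.
The plane $x_2=\dot x_2=0$ contains the homoclinic orbit $x_1=\sqrt2\,\sech\,t$, and (A1) and
(A2) hold with $\lambda=1$ and $\mu=a$. The NVE is
\begin{equation}\label{eqn:nve}
\ddot\xi=\bigl(a^2-\nu(\nu+1)\,\sech^2t\bigr)\xi,\qquad\nu(\nu+1)=2\beta_1 .
\end{equation}

\begin{thm}\label{thm:ex}
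The conclusion of Theorem~\ref{thm:hom} holds for \eqref{eqn:gl}, for every $\beta_2$, in each
of the following cases:
\begin{enumerate}
\item[(i)] $\beta_1\neq\ell(\ell+1)/2$ for all integers $\ell\ge0$;
\item[(ii)] $\beta_1=1$, $\beta_4\neq0$ and $s\neq2/3$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The group $G_1$ is commutative only if the connection matrix between the local solutions
with exponents $\pm a$ at $t=-\infty$ and at $t=+\infty$ is diagonal or antidiagonal.
The solution $e^{at}\,{}_2F_1\bigl(-\nu,\nu+1;1+a;\frac12(1+\tanh t)\bigr)$ behaves like
$e^{at}$ at $-\infty$.
By Gauss's connection formula, its coefficients on the local solutions at $+\infty$ with
exponents $a$ and $-a$ are
\[
\frac{\Gamma(1+a)\Gamma(a)}{\Gamma(1+a+\nu)\Gamma(a-\nu)}
\qquad\mbox{and}\qquad
\frac{\Gamma(1+a)\Gamma(-a)}{\Gamma(-\nu)\Gamma(1+\nu)} .
\]
The other column is obtained by changing $a$ to $-a$.
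The off-diagonal entries vanish only for $\nu\in\Zset$, which is excluded.
If both diagonal entries vanished, one of $1+a+\nu$, $a-\nu$ and one of $1-a+\nu$, $-a-\nu$
would be nonpositive integers. This is impossible since $2a\notin\Zset$.
So $G_1$ is noncommutative.

(ii) Now \eqref{eqn:nve} has the solutions $\xi_\pm=e^{\pm at}(a\mp\tanh t)$, and $G_1$ is
commutative. Let $\gamma$ be the boundary of a long rectangle $|\mathrm{Re}\,t|\le T$,
$0\le\mathrm{Im}\,t\le2\pi$. It defines a loop in $\Gamma_\loc$ with trivial monodromy.
In coordinates with $x_2=u\xi_++v\xi_-$, the $2$-jet of $g_\gamma$ is generated by a nonzero
multiple of the cubic form
\[
\beta_4\oint_\gamma(u\xi_++v\xi_-)^3\,dt .
\]
The residues of $\xi_+^3$ at $\pi i/2$ and $3\pi i/2$ have the sum
\[
\bigl(\tfrac32s-1\bigr)e^{3\pi ia/2}\bigl(1+e^{3\pi ia}\bigr)\neq0 .
\]
So the cubic form contains $u^3$.
The monodromy around the saddle multiplies $u^3$ by $e^{\pm6\pi ia}\neq1$.
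Hence $G_2$ is noncommutative.
\end{proof}

\begin{rmk}
The homoclinic bifurcations found in \cite{BY12} occur on the curves $\nu=\sqrt s+\ell$,
$\ell=0,1,\ldots$. For irrational $\sqrt s$ they fall under case~(i).
The variational equation is then solvable by quadratures, while the nonlinear system is
universal on nearby levels.
\end{rmk}

\subsection{Necessity of the hypotheses}

Both examples have the form $H=y+K(x;u,v)$, where $x\in\Cset\setminus\{0,1\}$ is conjugate to
$y$ and plays the role of time. The curve $\Gamma$ lies in $\{y=u=v=0\}$.

\begin{prop}
For $K=v^3/x+uv^2/(x-1)$, the group $G_3$ is connected and noncommutative, and
$\dim G_k\le\dim G_{k-1}+2$ for all $k$. The system has no hyperbolic periodic orbit.
\end{prop}

\begin{proof}
The monomials $v^j$ and $uv^{j-1}$, $j\ge3$, span a Lie algebra which contains $K$ for each
$x$. So the groups $G_k$ are unipotent and $\dim\mathfrak a_j\le2$.
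The loops around $0$ and $1$ give $v^3,uv^2\in\mathfrak a_3$, and $\{uv^2,v^3\}=3v^4\neq0$.

The equation $dv/dx=-v^2/(x-1)$ shows that $1/v-\log(x-1)$ is constant on solutions with
$v\neq0$. A closed path on such a solution has winding number zero about $x=1$, so its
Poincar\'e map preserves $v$. Along $v=0$ the variation of $v$ is constant.
In both cases $1$ is a multiplier.
\end{proof}

\begin{prop}
There is a holomorphic $K$, and a curve $\Gamma$ satisfying (G) with $G_1=\Sp(2,\Cset)$, such
that a neighborhood of $\Gamma$ in its energy level contains no horseshoe.
\end{prop}

\begin{proof}
Take two matrices in $\Sp(2,\Cset)$ with eigenvalues off the unit circle and no common
eigenvector. Let $M_1,M_2$ be high powers of them. They generate a Zariski dense subgroup.
For $s\in\{\pm1,\pm2\}$ put $M_{-s}=M_s^{-1}$.
There are closed cones $C_s$, meeting pairwise only at $0$, such that $M_s$ maps the closure of
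the complement of $C_{-s}$, apart from $0$, into the interior of $C_s$ and at least doubles
norms there.

Fix $P\neq0$ in $\Pol_3$, and send the two free generators of $\pi_1(\Cset\setminus\{0,1\})$ to
$M_1$ and $M_2\exp P$ in $D_2$.
The associated flat principal bundle is holomorphically trivial, since $D_2$ is connected and
the base is an open Riemann surface \cite{G58}.
Its connection form is $K\,dx$, with $K$ holomorphic in $x$ and with values in
$\Pol_2\oplus\Pol_3$.
Thus the system $H=y+K$ has these $2$-jets of holonomy.
Let $\Gamma$ be a relatively compact pair of pants in $\Cset\setminus\{0,1\}$ carrying the
fundamental group.

If $\dim G_2=3$, then $G_2$ is a Levi subgroup of $D_2$, and $\exp P'$ conjugates it to the
linear group for some $P'\in\Pol_3$.
This $P'$ is fixed by $M_1$, so $P'=0$, which contradicts $P\neq0$.
Hence (G) holds by Proposition~\ref{prop:test}(i).

Let $g_s$ be the Poincar\'e maps with linear parts $M_s$.
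For small $z\notin C_{-s}$ we have $g_s(z)\in C_s$ and $|g_s(z)|>|z|$.
Consider a closed path on a solution near $\Gamma$, other than $\Gamma$ itself, whose
projection to $\Gamma$ is not contractible.
Retracting $\Gamma$ onto the two generating loops and cancelling inverse pairs, we obtain a
periodic sequence of small points $z_i=g_{s_i}(z_{i-1})\neq0$ with $s_{i+1}\neq-s_i$.

If $z_{i-1}\notin C_{-s_i}$ for some $i$, then $z_i\in C_{s_i}$, so $z_i\notin C_{-s_{i+1}}$.
By induction the norms increase at every later step, which is impossible.
Otherwise $z_i\in C_{-s_{i+1}}$, and so $z_i\notin C_{s_i}$, for every $i$.
Then the norms increase at every backward step, which is also impossible.
So no solution near $\Gamma$, other than $\Gamma$, has a closed path with nontrivial
Poincar\'e map. In particular there is no horseshoe.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B01} M. Belliart, Sur certains pseudogroupes de biholomorphismes locaux de
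$(\Cset^n,0)$, \emph{Bull. Soc. Math. France} 129 (2001).

\bibitem{BY12} D. Bl\'azquez-Sanz and K. Yagasaki, Analytic and algebraic conditions for
bifurcations of homoclinic orbits I: Saddle equilibria, \emph{J. Differential Equations} 253
(2012); arXiv:1009.0977.

\bibitem{CW18} G. Casale and J.-A. Weil, Galoisian methods for testing irreducibility of order
two nonlinear differential equations, \emph{Pacific J. Math.} 297 (2018).

\bibitem{DN79} R. Devaney and Z. Nitecki, Shift automorphisms in the H\'enon mapping,
\emph{Comm. Math. Phys.} 67 (1979).

\bibitem{F96} F. Forstneri\v c, Actions of $(\Rset,+)$ and $(\Cset,+)$ on complex manifolds,
\emph{Math. Z.} 223 (1996).

\bibitem{G58} H. Grauert, Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen,
\emph{Math. Ann.} 135 (1958).

\bibitem{LR03} F. Loray and J. C. Rebelo, Minimal, rigid foliations by curves on
$\Cset\mathbb P^n$, \emph{J. Eur. Math. Soc.} 5 (2003).

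\bibitem{M99} J. J. Morales-Ruiz, \emph{Differential Galois Theory and Non-Integrability of
Hamiltonian Systems}, Birkh\"auser, 1999.

\bibitem{MP99} J. J. Morales-Ruiz and J. M. Peris, On a Galoisian approach to the splitting of
separatrices, \emph{Ann. Fac. Sci. Toulouse Math.} 8 (1999).

\bibitem{MR01} J. J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions to integrability of
Hamiltonian systems, \emph{Methods Appl. Anal.} 8 (2001).

\bibitem{MRS07} J. J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, Integrability of Hamiltonian
systems and differential Galois groups of higher variational equations,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007).

\bibitem{N94} I. Nakai, Separatrices for non solvable dynamics on $\Cset,0$,
\emph{Ann. Inst. Fourier} 44 (1994).

\bibitem{VS03} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential
Equations}, Springer, 2003.

\bibitem{R72} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

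\bibitem{RR17} J. C. Rebelo and H. Reis, Discrete orbits, recurrence and solvable subgroups of
$\mathrm{Diff}(\Cset^2,0)$, \emph{J. Geom. Anal.} 27 (2017).

\bibitem{T03} D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos
in non-hyperbolic area-preserving maps, \emph{Nonlinearity} 16 (2003).

\bibitem{TS89} D. V. Turaev and L. P. Shilnikov, On Hamiltonian systems with homoclinic curves
of a saddle, \emph{Soviet Math. Dokl.} 39 (1989).

\bibitem{V77} J. Vey, Sur le lemme de Morse, \emph{Invent. Math.} 40 (1977).

\bibitem{Y03} K. Yagasaki, Galoisian obstructions to integrability and Melnikov criteria for
chaos in two-degree-of-freedom Hamiltonian systems with saddle centres,
\emph{Nonlinearity} 16 (2003).

\bibitem{Y22} K. Yagasaki, Nonintegrability of time-periodic perturbations of
single-degree-of-freedom Hamiltonian systems near homo- and heteroclinic orbits,
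arXiv:2205.04803.

\bibitem{YY19} K. Yagasaki and S. Yamanaka, Heteroclinic orbits and nonintegrability in
two-degree-of-freedom Hamiltonian systems with saddle-centers, arXiv:1907.01161.

\bibitem{Z82} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in
Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} 16 (1982).

\end{thebibliography}

\end{document}
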